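\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[Hopf-Galois structures and transitive subgroups]{Non-existence of Hopf-Galois structures\\and transitive quasisimple subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Tsang proved that a Galois extension with quasisimple group $Q$ has exactly two Hopf-Galois structures of type $Q$, and none of any other type when $Q$ is the double cover of an alternating group. We give short proofs of both results by working with transitive subgroups of the holomorph in place of bijective crossed homomorphisms. The center of $Q$ is controlled by one elementary fact: a non-trivial central element of a transitive group has no fixed point. Two further lemmas recover Tsang's later extension of the second result to all quasisimple groups, without the tables of Schur multipliers, Szep's conjecture, or computer calculation.
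\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ and $N$ be finite groups of the same order. The left and right translations
\[ \lambda(a)=(x\mapsto ax)\quad\mbox{and}\quad\rho(a)=(x\mapsto xa^{-1}),\qquad a\in N,\]
form two subgroups of the symmetric group $\Perm(N)$, which are distinct unless $N$ is abelian. Both are \emph{regular}, that is, transitive with trivial point stabilizers, and both lie in the \emph{holomorph}
\[ \Hol(N)=\lambda(N)\rtimes\Aut(N)=\rho(N)\rtimes\Aut(N).\]
We call $\lambda(N)$ and $\rho(N)$ the \emph{standard} subgroups of $\Hol(N)$.

The theory of C. Greither and B. Pareigis \cite{GP} attaches a group of order $|G|$, called the \emph{type}, to each Hopf-Galois structure on a Galois extension with group $G$. Write $e(G,N)$ for the number of structures of type $N$. A formula of N. P. Byott \cite{By96} states that
\begin{equation}\label{formula}
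e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\cdot\#\{\mbox{regular subgroups of $\Hol(N)$ isomorphic to $G$}\}.
\end{equation}

Our aim is to simplify the proofs of the two principal results of C. Tsang \cite{T19}. They concern groups $Q$ which are \emph{quasisimple}, meaning that $Q$ is perfect and its quotient by the center $Z(Q)$ is simple. All groups below are finite.

\subsection{Isomorphic type}

S. Carnahan and L. N. Childs \cite{CC} showed that $e(T,T)=2$ for every non-abelian simple group $T$. This was generalized in \cite[Theorem 1.3]{T19}.

\begin{thm}\label{iso thm}
Every quasisimple group $Q$ satisfies $e(Q,Q)=2$.
\end{thm}

The proof in \cite{T19} encodes a regular subgroup by a bijective crossed homomorphism and converts it into a pair of homomorphisms to $Q/Z(Q)$. It then shows that the crossed homomorphism preserves the center, so that the pair descends to a fixed point free pair. In Section~\ref{iso sec}, we just let the subgroup act on $Q/Z(Q)$. This action is transitive, and transitivity turns out to be enough for the argument of \cite{CC}, so none of those steps is needed.

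\subsection{Non-isomorphic type}

Byott \cite{By04} showed that $e(T,N)=0$ whenever $T$ is non-abelian simple and $N\not\simeq T$. The analogue for the double cover $2A_n$ of the alternating group is \cite[Theorem 1.6]{T19}.

\begin{thm}\label{2An thm}
If $n\geq5$ and $N\not\simeq 2A_n$ is a group of order $n!$, then $e(2A_n,N)=0$.
\end{thm}

We prove this in Section~\ref{2An sec}, by showing that the center of a quasisimple regular subgroup acts trivially on the relevant quotient of $N$. This removes the case distinctions of \cite{T19} on the position of the center and on the sizes of kernels. It also removes the estimates for $|\GL_m(p)|$, the separate treatment of $2A_8$, and the appeal to the uniqueness of the double cover.

Tsang later obtained the following stronger result \cite[Theorem 1.4]{T21}.

\begin{thm}\label{general thm}
If $Q$ is quasisimple and $N\not\simeq Q$ is a group of order $|Q|$, then $e(Q,N)=0$.
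\end{thm}

The proof in \cite{T21} takes Theorem~\ref{2An thm} and \cite{By04} as inputs. It also uses the Schur multipliers of all simple groups, the solution of Szep's conjecture, lower bounds for degrees of cross-characteristic representations, and calculations in \textsc{Magma}. In Section~\ref{general sec}, we obtain Theorem~\ref{general thm} by adding two lemmas to our proof of Theorem~\ref{2An thm}. Of the inputs just listed, we need only the Schur multiplier of $\PSL_2(7)$. That section plays no part in the proofs of Theorems~\ref{iso thm} and~\ref{2An thm}.

The three theorems are thus known, and only the proofs are new. They still depend on the classification of finite simple groups, through the same three published results as \cite{T19}; see Proposition~\ref{CFSG}. The strategy of passing to a characteristically simple quotient $T^m$ of $N$, and then using Guralnick's theorem or the prime factorization of $m!$, comes from \cite{By04}. The framework of transitive subgroups and invariant normal subgroups is taken from \cite{By24}, where it is applied to solvable $N$.

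\section{Transitive subgroups of the holomorph}

\subsection{Group-theoretic facts}

Let $G$ be quasisimple. If a normal subgroup $K$ is not central, then $G=KZ(G)$, so $G/K$ is abelian and $K=G$. Hence
\begin{equation}\label{normal}
\mbox{every proper normal subgroup of a quasisimple group is central,}
\end{equation}
and non-trivial quotients of $G$ are again quasisimple. Next, any permutation group preserves the set of fixed points of each of its central elements. Hence
\begin{equation}\label{free}
\mbox{the center of a transitive permutation group acts freely.}
\end{equation}

\begin{prop}\label{CFSG}
Let $T$ be a non-abelian simple group.
\begin{enumerate}[(a)]
\item The outer automorphism group $\Out(T)$ is solvable.
\item Every automorphism of $T$ fixes a non-identity element.
\item If $T$ is a transitive permutation group of prime power degree $p^m$, then it is one of:
\begin{enumerate}[(i)]
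\item $A_n$, with $p^m=n$;
\item $\PSL_d(q)$ on projective points or hyperplanes, with $p^m=(q^d-1)/(q-1)$;
\item $\PSL_2(11)$, $M_{11}$, or $M_{23}$, with $m=1$;
\item $\PSU_4(2)$, with $p^m=27$.
\end{enumerate}
Moreover, if $T\simeq A_n$, then $p^m=n$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a) and (b), see \cite[Theorems 1.46 and 1.48]{Go}. For (c), see \cite[Theorem 1 and (2.2)]{Gu}.
\end{proof}

Before Section~\ref{general sec}, only the last sentence of (c) is used.

\subsection{Passing to quotients}

Each $\sigma\in\Hol(N)$ has the form
\[ \sigma(x)=\sigma(1)f_\sigma(x)\quad\mbox{with }f_\sigma\in\Aut(N),\]
and $f:\sigma\mapsto f_\sigma$ is a homomorphism with kernel $\lambda(N)$. Let $G$ be a transitive subgroup of $\Hol(N)$. Then $G=\lambda(N)$ if and only if $f(G)=1$.

A normal subgroup $M$ of $N$ is \emph{invariant} if $f(G)$ preserves it; characteristic subgroups are examples. In this case $\sigma(xM)=\sigma(x)M$ for all $\sigma\in G$, so $G$ induces a transitive subgroup $\oG$ of $\Hol(N/M)$. If $G$ is quasisimple and $M\neq N$, then $\oG$ is quasisimple.

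Conjugation by the permutation $x\mapsto x^{-1}$ centralizes $\Aut(N)$ and interchanges $\lambda(N)$ and $\rho(N)$, compatibly with passing to $N/M$. So whenever $\oG$ is standard, we may assume that $\oG=\lambda(N/M)$, that is, that $f(G)$ acts trivially on $N/M$.

\begin{lem}\label{lift}
Suppose that $N$ is perfect and $M$ is an invariant subgroup of $Z(N)$. If $\oG$ is standard, then so is $G$.
\end{lem}
\begin{proof}
We may assume that $f_\sigma(x)\in xZ(N)$ for all $\sigma\in G$ and $x\in N$. Then $f_\sigma$ fixes every commutator, so $f(G)=1$. (This is a familiar observation; cf. \cite[Proposition 3.5(c)]{T19}.)
\end{proof}

\section{Applications: isomorphic type}\label{iso sec}

\begin{prop}\label{simple prop}
If $T$ is non-abelian simple, then every transitive quasisimple subgroup $G$ of $\Hol(T)$ is standard.
\end{prop}
\begin{proof}
The quotient $\Hol(T)/\lambda(T)\rho(T)\simeq\Out(T)$ is solvable and $G$ is perfect. Hence $G$ lies in $\lambda(T)\rho(T)$, which we identify with $T\times T$ acting by $(a,b)x=axb^{-1}$. The two projections $A$ and $B$ of $G$ satisfy $T=AB$ by transitivity. If either is trivial, then $G$ is standard, so suppose that neither is. By (\ref{normal}), the group $K=\{a:(a,1)\in G\}$ is then central in $A$.

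We claim that $B=T$. If $G/Z(G)\simeq T$, as in Theorem~\ref{iso thm}, this is clear because $|B|\geq|G/Z(G)|$. In general, if $B\neq T$, then $A$ acts faithfully and transitively on $T/B$. Since $|K|=|G|/|B|\geq[T:B]$, the group $K$ is transitive on $T/B$ by (\ref{free}). A point stabilizer in $A$ commutes with $K$ and is therefore trivial. So $A=K$ is abelian, which is absurd because $A$ is perfect and non-trivial.

Thus $B=T$, and by symmetry $A=T$. Then $K\subset Z(T)=1$, so
\[ G=\{(\varphi(b),b):b\in T\}\quad\mbox{for some }\varphi\in\Aut(T).\]
Being transitive of order $|T|$, this group is regular. But $\varphi$ fixes some $b\neq1$ by Proposition~\ref{CFSG}(b), and then $(b,b)\in G$ fixes the point $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso thm}]
Let $G\simeq Q$ be a regular subgroup of $\Hol(Q)$. Its image in $\Hol(Q/Z(Q))$ is standard by Proposition~\ref{simple prop}, so $G$ is standard by Lemma~\ref{lift}. Since $\lambda(Q)\neq\rho(Q)$, formula (\ref{formula}) gives $e(Q,Q)=2$.
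\end{proof}

\section{Applications: non-isomorphic type}

\subsection{Irreducible actions}

Following \cite{By24}, we call a subgroup of $\Hol(N)$ \emph{irreducible} if $1$ and $N$ are the only invariant normal subgroups. Then $N$ is characteristically simple, and so is a direct power of a simple group. In the next two lemmas, $G$ is an irreducible transitive quasisimple subgroup of $\Hol(N)$.

\begin{lem}\label{nonabelian lem}
If $N$ is non-abelian, then $N$ is simple and $G$ is standard.
\end{lem}
\begin{proof}
Write $N=T_1\times\cdots\times T_m$ with the $T_i$ isomorphic and simple. By Proposition~\ref{simple prop}, we need only exclude $m\geq2$. In that case $f(G)$ permutes the factors transitively, so the kernel $K$ of the resulting map $G\to S_m$ is central by (\ref{normal}).

Each $z\in K$ acts on $N$ coordinatewise, say by permutations $z_i$ of $T_i$. Given $i$, choose $\sigma\in G$ with $f_\sigma(T_1)=T_i$. The $i$th coordinate of $\sigma(x)$ is $s(x_1)$ for some bijection $s:T_1\to T_i$, and $z\sigma=\sigma z$ gives $z_is=sz_1$. So if $z_1$ has a fixed point, then every $z_i$ has one, and $z=1$ by (\ref{free}). Thus $K$ acts freely on $T_1$, and $|K|$ divides $|T_1|$.

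Now $|T_1|^m$ divides $|G|$, which divides $|K|\cdot m!$. Hence $|T_1|^{m-1}$ divides $m!$. This is impossible, since an odd prime $p$ dividing $|T_1|$ occurs in $m!$ with exponent less than $m/(p-1)\leq m-1$.
\end{proof}

A similar final divisibility argument is used in \cite{DS} for transitive characteristically simple groups.

\begin{lem}\label{abelian lem}
If $N=\bF_p^m$, then $m\geq2$, and $G$ is simple but not alternating.
\end{lem}
\begin{proof}
We have $m\geq2$ because the holomorph of a cyclic group is solvable. Let $z\in Z(G)$ and write $z(x)=v+f_z(x)$. If $f_z\neq1$, then $f_z-1$ is invertible by Schur's lemma, so $z$ has a fixed point, contrary to (\ref{free}). Hence $z$ is the translation by $v$. As $z$ is central, $f(G)$ fixes $v$, and so $v=0$ by irreducibility. Thus $Z(G)=1$ and $G$ is simple.

If $G\simeq A_n$, then $n=p^m$ by Proposition~\ref{CFSG}(c), so $n\geq8$ and $G$ is the full alternating group on $N$. A $3$-cycle fixes $n-3>n/2$ points, whereas the fixed points of a non-trivial affine map lie in a proper affine subspace. This is a contradiction.
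\end{proof}

\subsection{Double covers of alternating groups}\label{2An sec}

All we need to know about $2A_n$ is that it is quasisimple, with center of order two and simple quotient $A_n$.

\begin{proof}[Proof of Theorem~\ref{2An thm}]
Let $G\simeq2A_n$ be a regular subgroup of $\Hol(N)$. By (\ref{formula}), we must show that $N\simeq G$. Choose a maximal proper invariant normal subgroup $M$ of $N$, containing $[N,N]$ if $N$ is not perfect. Then $\oG$ is irreducible, and its only simple quotient is $A_n$. By Lemma~\ref{abelian lem}, the group $N/M$ is non-abelian, so $N$ is perfect. By Lemma~\ref{nonabelian lem}, the group $\oG$ is standard and $N/M\simeq\oG\simeq A_n$. Hence $M$ has order two and is central in $N$. Lemma~\ref{lift} shows that $G$ is standard, so $N\simeq G$.
\end{proof}

\subsection{Arbitrary quasisimple groups}\label{general sec}

For Theorem~\ref{general thm}, we strengthen Lemmas~\ref{abelian lem} and~\ref{lift}. The exceptional group in the next lemma already occurs in \cite{By04,By24}. We isolate it by counting fixed points.

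\begin{lem}\label{168 lem}
In the situation of Lemma~\ref{abelian lem}, we have $G\simeq\PSL_2(7)$ and $|N|=8$.
\end{lem}
\begin{proof}
Since $G$ is non-abelian simple, $f$ embeds it in $\GL_m(p)$. In Proposition~\ref{CFSG}(c), cases (i) and (iii) are excluded by Lemma~\ref{abelian lem}. Case (iv) is excluded because $5$ divides $|\PSU_4(2)|$ but not $|\GL_3(3)|$. So $G=\PSL_d(q)$, and by duality we may suppose that it acts on projective points.

The number of fixed points of an affine map is zero or a power of $p$. A transvection fixes $r=(q^{d-1}-1)/(q-1)$ points, and $p^m=qr+1$. Hence $r=1$, so $d=2$ and $q\geq4$. A non-scalar diagonal matrix fixes two points, so $p=2$ and $q=2^m-1$. Now $G$ has an element of order $(q+1)/2=2^{m-1}$. Its image $u\in\GL_m(2)$ satisfies $(u-1)^m=0$ and
\[(u-1)^{2^{m-2}}=u^{2^{m-2}}-1\neq0.\]
Thus $2^{m-2}<m$, which forces $m\leq3$ and $q=7$.
\end{proof}

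The second lemma assumes centrality in $G$ instead of centrality in $N$, and does not depend on the classification. It uses It\^o's theorem \cite{It} that a group which is the product of two abelian subgroups is metabelian. The resulting solvability of $M$ is also used in \cite{T21}.

\begin{lem}\label{lift2}
Let $G$ be a perfect regular subgroup of $\Hol(N)$, and let $M$ be an invariant normal subgroup whose stabilizer $Z=\{\sigma\in G:\sigma(1)\in M\}$ is central in $G$. If $\oG$ is standard, then so is $G$.
\end{lem}
\begin{proof}
We may assume that $f(G)$ acts trivially on $N/M$. We prove that $f(G)=1$ by induction on $|M|$, the case $M=1$ being clear. Suppose that $1<M_0<M$ for an invariant normal subgroup $M_0$. Its stabilizer is central, so the image of $G$ in $\Hol(N/M_0)$ is regular, and we conclude by applying the induction hypothesis first to $M/M_0$ and then to $M_0$. So we may assume that $M$ is minimal.

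Since $z=\lambda(z(1))f_z$ for $z\in Z$, the group $\lambda(M)f(Z)$ equals $Zf(Z)$, which is metabelian by It\^o's theorem. By minimality, $M$ is then an abelian $p$-group. As $f(G)$ is trivial on $N/M$, it follows that
\begin{equation}\label{commute}
\mbox{the action of $f(G)$ on $M$ commutes with conjugation by $N$.}
\end{equation}
The fixed subgroups $M^{f(Z)}$ and $M^{f(G)}$ are therefore invariant and normal in $N$, so each is $1$ or $M$. Since $|Z|=|M|$ is a power of $p$, we have $M^{f(Z)}=M$.

Suppose that $M^{f(G)}=1$. For $z\in Z$ and $x\in N$, put $c=x^{-1}f_z(x)\in M$. Given $\sigma\in G$, write $f_\sigma(x)=xa$ with $a\in M$. Since $f_\sigma$ and $f_z$ commute,
\[ f_\sigma(c)=(xa)^{-1}f_z(xa)=a^{-1}ca=c.\]
So $c=1$, which shows that $f(Z)=1$ and $Z=\lambda(M)$. The centrality of $Z$ now gives $f_\sigma(b)=\sigma(1)^{-1}b\,\sigma(1)$ for all $b\in M$. By (\ref{commute}), the image of $f(G)$ in $\Aut(M)$ is abelian, and so trivial because $G$ is perfect. This contradicts $M^{f(G)}=1$.

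Thus $f(G)$ is trivial on both $M$ and $N/M$. Any two such automorphisms commute: if they send $x$ to $xa$ and $xb$, then both composites send $x$ to $xab$. Since $G$ is perfect, we get $f(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general thm}]
Let $G\simeq Q$ be a regular subgroup of $\Hol(N)$. By (\ref{formula}), it is enough to show that $G$ is standard. Let $M$ be a maximal proper invariant normal subgroup of $N$, so that $\oG$ is irreducible.

If $N/M$ is non-abelian, then $\oG$ is standard by Lemma~\ref{nonabelian lem}. In particular $\oG$ is regular, so the stabilizer of $M$ is the kernel of $G\to\oG$, which is central by (\ref{normal}). Then $G$ is standard by Lemma~\ref{lift2}.

If $N/M$ is abelian, then $G/Z(G)\simeq\PSL_2(7)$ and $[N:M]=8$ by Lemma~\ref{168 lem}. The Schur multiplier of $\PSL_2(7)$ has order two \cite[V.25.7]{Hu}, so $|M|$ is $21$ or $42$. Hence $M$ has a unique subgroup $P$ of order $7$. It is a normal Sylow subgroup of $N$, and so is characteristic. Now, no proper characteristic subgroup of $N$ has cyclic quotient, because $G$ is perfect and the holomorph of a cyclic group is solvable. Applying this to the centralizer of $P$, and noting that $\Aut(P)$ is cyclic, we see that $P$ is central in $N$. By Burnside's transfer theorem \cite[IV.2.6]{Hu}, a central Sylow subgroup has a normal complement. This complement is characteristic of index $7$, a contradiction.
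\end{proof}

\end{document}
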